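\documentclass[a4paper]{amsart}
\usepackage{fullpage,mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},nosep}
\setlist[itemize]{nosep}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{setupa}[thma]{Setup}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\An}{\mathcal{A}_{\mathrm{noeth}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
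\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title[Annihilators and classification of subcategories]
{Annihilators in symmetric monoidal abelian categories and classification of subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito proved two classification theorems for subcategories of noetherian objects in suitable symmetric monoidal Grothendieck categories.
The first reduces eight closure conditions to two, and the second describes torsion-free classes by subsets of the orbit atom spectrum.

We give short proofs of both by noetherian induction with annihilator ideals, without any localization.
We also remove from the second theorem its hypothesis on supports and associated atoms, and show that this hypothesis always holds.
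\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Finitely generated modules over a commutative noetherian ring $R$ admit few kinds of well-behaved subcategories.
Gabriel \cite{Gab} described the Serre subcategories by the specialization-closed subsets of $\Spec R$,
and Takahashi \cite{Tak} described the torsion-free classes by all subsets of $\Spec R$.
An extension-closed subcategory is Serre as soon as it is closed under cokernels, by Stanley and Wang \cite{SW},
and it is a torsion-free class as soon as it is closed under images, by Enomoto \cite{Eno}.
Krause \cite{Kra} gave a short proof of Takahashi's theorem from the structure of injective $R$-modules.
Iima, Matsui, Shimada and Takahashi \cite{IMST} gave a short proof of the Stanley--Wang theorem using localization and primary decomposition.

Saito \cite{Sai} extended these theorems to a class of symmetric monoidal abelian categories which includes graded modules, dg modules, and quasi-coherent sheaves on divisorial noetherian schemes.
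His proof rests on a theory of localization at the points of an orbit space of Kanda's atom spectrum \cite{Kan}.
Our aim is to prove his theorems directly, inside the given category.

\subsection{Main results}
A \emph{Grothendieck cosmos} is a Grothendieck category $\cA$ with a closed symmetric monoidal structure.
We denote its unit by $I$, its internal Hom by $[-,-]$, its group of isomorphism classes of invertible objects by $\Pic\cA$,
and its subcategory of noetherian objects by $\An$.
For a subgroup $G$ of $\Pic\cA$, an object is \emph{$G$-filtered} if it has a finite filtration whose factors belong to $G$.

\begin{setupa}\label{setup}
Let $\cA$ be a locally noetherian Grothendieck cosmos and $G$ a subgroup of $\Pic\cA$ such that
\begin{itemize}
\item $I$ is finitely presented, and
\item $\cA$ has a small generating set consisting of $G$-filtered objects.
\end{itemize}
\end{setupa}

If $g\in G$ is the class of $L$, we put $gX:=L\otimes X$.
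A subcategory is \emph{$G$-closed} if it is stable under this action.
We write $\Spec^G\cA$ for the space of $G$-orbits of atoms, and $\Supp^GM$ and $\Ass^GM$ for the images in it of the support and the associated atoms of $M$; see \S\ref{ss:atoms}.
The case $G=\Pic\cA$ is the setting of the introduction of \cite{Sai}, where the terms are L-closed, $\operatorname{LSpec}$, $\operatorname{LSupp}$ and $\operatorname{LAss}$.
Allowing subgroups also covers \cite[Setup 4.1]{Sai}.

The closure conditions in the first theorem are recalled in \S\ref{ss:atoms}.

\begin{thma}[Theorem \ref{thm:collapse}]\label{thm:B}
Under Setup \ref{setup}, the following hold for $G$-closed subcategories of $\An$.
\begin{enumerate}
\item Serre subcategories, torsion classes, wide subcategories, ICE-closed subcategories and CE-closed subcategories all coincide.
\item Torsion-free classes, IKE-closed subcategories and IE-closed subcategories all coincide.
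\end{enumerate}
\end{thma}

\begin{thma}[Theorem \ref{thm:torf}]\label{thm:C}
Under Setup \ref{setup}, the maps
\[
\cF\mapsto\Ass^G\cF:=\bigcup_{X\in\cF}\Ass^GX,\qquad
\Phi\mapsto\cF_\Phi:=\{M\in\An\mid\Ass^GM\subseteq\Phi\}
\]
are mutually inverse order-preserving bijections between the $G$-closed torsion-free classes of $\An$ and the subsets of $\Spec^G\cA$.
\end{thma}

Theorem \ref{thm:B} is due to Saito. He proved Theorem \ref{thm:C} under one further hypothesis:
\begin{itemize}
\item[($*$)] whenever $M\in\cA$ and $x\in\Supp^GM$, the closure of $\{x\}$ meets $\Ass^GM$.
\end{itemize}
We do not need ($*$), and we deduce it in Corollary \ref{cor:star}.

Let us compare the proofs.
The argument of \cite{Sai} attaches a quotient category $\cA_x$ to each point $x$, using Kanda's classification of localizing subcategories and his description of the atoms of a quotient.
It then equips $\cA_x$ with a closed monoidal structure, shows that localization commutes with the relevant internal Homs, and determines the simple objects of $\cA_x$.
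For Theorem \ref{thm:C} it also decomposes an object according to its associated atoms, and uses ($*$) to run an induction on length in $\cA_x$.

We replace all of these steps by two embeddings familiar from commutative algebra,
\[
I/\Ann N\hookrightarrow[N,N]
\qquad\text{and}\qquad
M/(0:_M\fa)\hookrightarrow[\fa,N]\quad\text{if }\fa M\subseteq N\subseteq M,
\]
which follow at once from the tensor--Hom adjunction.
Each theorem then comes from one minimal counterexample argument (Propositions \ref{prp:map} and \ref{prp:key}).
Atoms do not occur in the proof of Theorem \ref{thm:B}.
In that of Theorem \ref{thm:C} they serve only to rephrase Proposition \ref{prp:key}.
Beyond textbook material, such as the existence of injective hulls, we quote only the basic properties of atoms in Fact \ref{fct:atom}.

Several ingredients have earlier sources.
The observation that $G$-closedness forces stability under tensor products or internal Homs is Saito's \cite[Lemma 4.2]{Sai};
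we prove the easy case that we need in Lemma \ref{lem:ideal}.
Choosing a counterexample whose annihilator is maximal is a classical device, used for cyclic modules in \cite[Lemma 2.1]{IMST}.
The passage from torsion classes to IE-closed and CE-closed subcategories is known from \cite{Eno} and \cite[Proposition 5.1]{KS}.
We carry it out directly with maximal subobjects, in the spirit of the proof of \cite[Theorem 3.1]{Tak}.

\medskip\noindent\textbf{Organization.}
Definitions and three elementary lemmas occupy \S\ref{s:pre}, and the two theorems are proved in \S\ref{s:main}.
The body of \cite{Sai} also contains axiomatic versions, in which $G$ acts by arbitrary autoequivalences.
We recover these in \S\ref{s:action}, which is not needed for Theorems \ref{thm:B} and \ref{thm:C}.

\medskip\noindent\textbf{Conventions.}
Subcategories are full, additive and closed under isomorphisms.
We write $\Hom$ for the group of morphisms in $\cA$.
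A \emph{proper quotient} of $M$ is an object $M/K$ with $K\ne0$.
For generalities on Grothendieck categories we refer to \cite{Ste}.

\section{Preliminaries}\label{s:pre}
In this section $\cA$ is a locally noetherian Grothendieck cosmos whose unit is finitely presented, hence noetherian,
and $G$ is a group acting on $\cA$ by autoequivalences, up to isomorphism.

\subsection{Subcategories and atom spectra}\label{ss:atoms}
An extension-closed subcategory of an abelian category is a \emph{torsion class} if it is closed under quotients,
a \emph{torsion-free class} if it is closed under subobjects,
\emph{Serre} if it is closed under both,
and \emph{wide} if it is closed under kernels and cokernels.
In the terms \emph{CE-}, \emph{ICE-}, \emph{IE-} and \emph{IKE-closed}, the letter E stands for extensions,
and I, K, C stand for images, kernels and cokernels of morphisms between objects of the subcategory.

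A nonzero object $H$ is \emph{monoform} if no nonzero subobject of $H$ embeds in a proper quotient of $H$.
Two monoform objects are \emph{atom-equivalent} if they have isomorphic nonzero subobjects.
The equivalence classes $\overline H$ are the \emph{atoms}, and they form the set $\Spec\cA$.
The subsets $\Ass M$ and $\Supp M$ consist of the classes of the monoform subobjects and of the monoform subquotients of $M$, respectively.
The sets $\Supp M$ are a basis of open sets for a topology on $\Spec\cA$.

\begin{fct}[{\cite[Sections 2 and 3]{Kan}}]\label{fct:atom}
The following hold in any abelian category.
\begin{enumerate}
\item Nonzero subobjects of a monoform object $H$ are monoform, so that $\Ass H=\{\overline H\}$.
\item Every nonzero noetherian object has a monoform subobject.
\item For $N\subseteq M$ we have $\Ass N\subseteq\Ass M\subseteq\Ass N\cup\Ass(M/N)$ and $\Supp M=\Supp N\cup\Supp(M/N)$.
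\end{enumerate}
\end{fct}

Following \cite{Sai}, we let $\Spec^G\cA$ be the quotient space $(\Spec\cA)/G$,
and $\Ass^GM$ and $\Supp^GM$ the images of $\Ass M$ and $\Supp M$.
The quotient map is open, so the sets $\Supp^GM$ are a basis of open sets.

\subsection{Annihilators}
An \emph{ideal} is a subobject $\fa$ of $I$.
Ideals are noetherian objects and satisfy the ascending chain condition.
For $M\in\cA$, consider the morphism $m_M\colon\fa\otimes M\to I\otimes M\cong M$ and its adjoint $\mu_M\colon M\to[\fa,M]$.
Both are natural in $M$. Put
\[
\fa M:=\Ima m_M,\qquad (0:_M\fa):=\Ker\mu_M,\qquad \Ann M:=\Ker(I\to[M,M]),
\]
where the last morphism is adjoint to the identity of $M$.
The usual rules remain valid.

\begin{lem}\label{lem:ann}
Let $\fa$ be an ideal and $N\subseteq M$ objects of $\cA$.
\begin{enumerate}
\item $M/\fa M\cong(I/\fa)\otimes M$ and $(0:_M\fa)\cong[I/\fa,M]$. Moreover, $I/\Ann M$ embeds in $[M,M]$.
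\item $\fa\subseteq\Ann N\iff\fa N=0\iff N\subseteq(0:_M\fa)$.
\item $\fa\subseteq\Ann(M/N)\iff\fa M\subseteq N$. In this case $M/(0:_M\fa)$ embeds in $[\fa,N]$.
\item $\Ann M\subseteq\Ann N\cap\Ann(M/N)$, and $\Ann(L\otimes(I/\fa))=\fa$ for every invertible object $L$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply $-\otimes M$ and $[-,M]$ to $\fa\to I\to I/\fa\to0$. The embedding comes from the definition of $\Ann M$.

(2) The morphisms $\fa\to I\to[N,N]$, $m_N$ and $\mu_N$ correspond under adjunction, so they vanish together.
As $[\fa,N]\to[\fa,M]$ is a monomorphism, $\mu_N=0$ means that $\mu_M$ vanishes on $N$.

(3) Since $\fa\otimes M\to\fa\otimes(M/N)$ is an epimorphism, $\fa(M/N)$ is the image of $\fa M$ in $M/N$.
So the equivalence follows from (2).
If $m_M$ factors through $N$, then $\mu_M$ factors through $[\fa,N]\subseteq[\fa,M]$.

(4) The inclusion follows from (2) and (3) applied to the ideal $\Ann M$.
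By (3), an ideal $\fb$ lies in $\Ann(I/\fa)$ exactly when $\fb=\fb I\subseteq\fa$.
Tensoring with $L$ preserves annihilators, because $m_{M\otimes L}$ is identified with $m_M\otimes L$.
\end{proof}

\subsection{Invertible-filtered generators}
The hypothesis on generators is used only through the next two lemmas.
A subcategory $\cX$ of $\An$ is a \emph{tensor ideal} (resp.\ a \emph{Hom ideal})
if it contains $M\otimes X$ (resp.\ $[M,X]$) for all $M\in\An$ and $X\in\cX$.

\begin{lem}\label{lem:ideal}
Under Setup \ref{setup}, every $G$-closed torsion class of $\An$ is a tensor ideal, and every $G$-closed torsion-free class of $\An$ is a Hom ideal.
\end{lem}
\begin{proof}
Let $\cX$ be the class in question, $X\in\cX$ and $M\in\An$.
Then $M$ is a quotient of a finite direct sum of generators, hence of a $G$-filtered object $P$.
Thus $M\otimes X$ is a quotient of $P\otimes X$, and $[M,X]$ is a subobject of $[P,X]$, so we may assume $M=P$.
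An exact sequence $0\to P'\to P\to L\to0$ with $L\in G$ gives exact sequences
\[
P'\otimes X\to P\otimes X\to L\otimes X\to0,\qquad
0\to L^{-1}\otimes X\to[P,X]\to[P',X].
\]
Both assertions follow by induction on the length of the filtration.
\end{proof}

\begin{lem}\label{lem:sub}
Under Setup \ref{setup}, let $0\ne Q\in\An$ and let $\fp\subseteq\Ann Q$ be an ideal.
Then $Q$ has a nonzero subobject $Q'$ such that $Q'$ embeds in $g(I/\fp)$ for some $g\in G$, or $\Ann Q'\supsetneq\fp$.
\end{lem}
\begin{proof}
Take a nonzero morphism to $Q$ from a $G$-filtered object.
On the first step of the filtration where it is nonzero, it induces a nonzero morphism $L\to Q$ with $L\in G$.
As $L\otimes-$ is an equivalence, the image $Q'$ is isomorphic to $L\otimes(I/\fa)$ for some ideal $\fa$.
Now $\fa=\Ann Q'\supseteq\fp$ by Lemma \ref{lem:ann}(4), and the two alternatives correspond to $\fa=\fp$ and $\fa\ne\fp$.
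\end{proof}

\section{Classifying subcategories}\label{s:main}
We now prove Theorems \ref{thm:B} and \ref{thm:C}, assuming Setup \ref{setup} throughout.
The two subsections are independent of each other.

\subsection{CE-closed and IE-closed subcategories}
The point is that a noetherian object maps nontrivially, up to a twist, to each of its nonzero subobjects.

\begin{prp}\label{prp:map}
If $X\in\An$ and $0\ne N\subseteq X$, then $\Hom(gX,N)\ne0$ for some $g\in G$.
\end{prp}
\begin{proof}
Let $E$ be an injective hull of $N$ in $\cA$, and put
\begin{align*}
\cT&:=\{Z\in\An\mid\Hom(gZ,N)=0\text{ for all }g\in G\},\\
\cS&:=\{Z\in\An\mid\Hom(gZ,E)=0\text{ for all }g\in G\}.
\end{align*}
Then $\cT$ is a $G$-closed torsion class and $\cS$ is a $G$-closed Serre subcategory.
By Lemma \ref{lem:ideal}, both are tensor ideals and $\cS$ is a Hom ideal.
The inclusion $N\to E$ extends to $X$, so $X\notin\cS$.
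Hence it suffices to show $\cT\subseteq\cS$.

Suppose that $Z\in\cT\setminus\cS$.
As $Z$ is noetherian, we may pass to a quotient and assume that all proper quotients of $Z$ lie in $\cS$.
After replacing $Z$ by some $gZ$, there is a nonzero morphism $f\colon Z\to E$.
Since $N$ is essential in $E$, the subobject $Y:=f^{-1}(N)$ is nonzero, and so $Z/Y\in\cS$.
Put $\fa:=\Ann(Z/Y)$.
Then $I/\fa$ embeds in $[Z/Y,Z/Y]\in\cS$, and therefore
\[
Z/\fa Z\cong(I/\fa)\otimes Z\in\cS.
\]
On the other hand, $\fa Z\subseteq Y$, so $f$ maps $\fa Z$ into $N$.
But $\fa Z$ lies in $\cT$, being a quotient of $\fa\otimes Z$, so $f$ vanishes on $\fa Z$.
Thus $f$ factors through $Z/\fa Z\in\cS$ and is zero, a contradiction.
\end{proof}

\begin{thm}\label{thm:collapse}
Let $\cX$ be a $G$-closed subcategory of $\An$.
\begin{enumerate}
\item If $\cX$ is closed under cokernels, then it is closed under quotients.
\item If $\cX$ is closed under images and extensions, then it is closed under subobjects.
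\end{enumerate}
Consequently, Theorem \ref{thm:B} holds.
\end{thm}
\begin{proof}
Let $N\subseteq X$ with $X\in\cX$.
For each $N'\subsetneq N$, Proposition \ref{prp:map} applied to $N/N'\subseteq X/N'$ gives an epimorphism
\begin{equation}\label{eq:step}
g(X/N')\twoheadrightarrow N''/N'\qquad\text{with } g\in G \text{ and } N'\subsetneq N''\subseteq N.
\end{equation}

(1) Choose $N'\subseteq N$ maximal such that $X/N'\in\cX$.
If $N'\ne N$, then \eqref{eq:step} presents $X/N''$ as the cokernel of a morphism $g(X/N')\to X/N'$.
So $X/N''\in\cX$, contrary to maximality. Hence $X/N\in\cX$.

(2) Choose $N'\subseteq N$ maximal such that $N'\in\cX$.
If $N'\ne N$, let $W$ be the pullback of $N''\twoheadrightarrow N''/N'$ along the epimorphism $gX\twoheadrightarrow N''/N'$ obtained from \eqref{eq:step}.
The exact sequence $0\to N'\to W\to gX\to0$ shows that $W\in\cX$.
So the image $N''$ of $W\twoheadrightarrow N''\subseteq X$ lies in $\cX$, contrary to maximality. Hence $N\in\cX$.

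Each condition in Theorem \ref{thm:B}(2) holds for torsion-free classes and implies IE-closedness, so (2) proves their equivalence.
Each condition in Theorem \ref{thm:B}(1) holds for Serre subcategories and implies CE-closedness.
Finally, if $\cX$ is CE-closed, then it is closed under quotients by (1), hence under images, hence under subobjects by (2).
\end{proof}

\subsection{Torsion-free classes}
The following comparison of two torsion-free classes is the substance of Theorem \ref{thm:C}.

\begin{prp}\label{prp:key}
Let $\cF$ and $\cY$ be $G$-closed torsion-free classes of $\An$.
If every nonzero object of $\cY$ has a nonzero subobject in $\cF$, then $\cY\subseteq\cF$.
\end{prp}
\begin{proof}
Both classes are Hom ideals by Lemma \ref{lem:ideal}.
Suppose that $\cY\not\subseteq\cF$, and choose $M\in\cY\setminus\cF$ such that $\fp:=\Ann M$ is maximal among the annihilators of such objects.
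As $M$ is noetherian, we may pass to a quotient and assume that no proper quotient of $M$ lies in $\cY\setminus\cF$.
By maximality, this does not change $\fp$.
We claim that
\begin{equation}\label{eq:tf}
(0:_M\fa)=0\qquad\text{for every ideal }\fa\supsetneq\fp.
\end{equation}
Indeed, $K:=(0:_M\fa)$ lies in $\cY$ and $\Ann K\supseteq\fa\supsetneq\fp$, so $K\in\cF$.
Also $M/K$ embeds in $[\fa,M]$, so it lies in $\cY$.
If $K\ne0$, then $M/K\in\cF$ by the choice of $M$, which gives the contradiction $M\in\cF$.

Let $N$ be maximal among the subobjects of $M$ that lie in $\cF$.
Then $N\ne M$, and $N\ne0$ by hypothesis.
Since $N\subseteq(0:_M\Ann N)$, we get $\Ann N=\fp$ from \eqref{eq:tf}.
Thus $I/\fp$ embeds in $[N,N]$, and so $I/\fp\in\cF$.

Let $N'/N$ be a nonzero subobject of $M/N$ given by Lemma \ref{lem:sub}.
If $N'/N$ embeds in some $g(I/\fp)$, then $N'/N\in\cF$, and hence $N'\in\cF$.
Otherwise $\fa:=\Ann(N'/N)\supsetneq\fp$.
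Then $(0:_{N'}\fa)=0$ by \eqref{eq:tf}, so $N'$ embeds in $[\fa,N]$ by Lemma \ref{lem:ann}(3), and again $N'\in\cF$.
Either case contradicts the maximality of $N$.
\end{proof}

\begin{thm}\label{thm:torf}
For each $\Phi\subseteq\Spec^G\cA$, the subcategory $\cF_\Phi$ is a $G$-closed torsion-free class with $\Ass^G\cF_\Phi=\Phi$.
Each $G$-closed torsion-free class $\cF$ of $\An$ equals $\cF_\Phi$ for $\Phi=\Ass^G\cF$.
Consequently, Theorem \ref{thm:C} holds.
\end{thm}
\begin{proof}
By Fact \ref{fct:atom}(3) and the equality $\Ass^G(gM)=\Ass^GM$, the subcategory $\cF_\Phi$ is a $G$-closed torsion-free class.
As $\cA$ is locally noetherian, Fact \ref{fct:atom}(1) gives for each $x\in\Phi$ a noetherian monoform object $H$ with $\Ass^GH=\{x\}$.
Hence $\Ass^G\cF_\Phi=\Phi$.

Now let $\Phi=\Ass^G\cF$, so that $\cF\subseteq\cF_\Phi$.
A nonzero object $M\in\cF_\Phi$ has a monoform subobject $H$ by Fact \ref{fct:atom}(2).
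By the definition of $\Phi$, this $H$ is atom-equivalent to $gH'$ for some $g\in G$ and some monoform $H'\in\cF$.
A common nonzero subobject of $H$ and $gH'$ is a nonzero subobject of $M$ lying in $\cF$.
Proposition \ref{prp:key} therefore gives $\cF_\Phi\subseteq\cF$.
Both maps in Theorem \ref{thm:C} clearly preserve inclusions.
\end{proof}

\begin{cor}\label{cor:star}
Condition \textup{($*$)} holds.
\end{cor}
\begin{proof}
Let $M\in\cA$ and $x\in\Supp^GM$.
By Fact \ref{fct:atom}(3), $\cS:=\{Z\in\An\mid x\notin\Supp^GZ\}$ is a $G$-closed Serre subcategory.
The point $x$ is represented by a noetherian monoform subquotient of $M$, which is a quotient of some noetherian subobject $M'\subseteq M$.
Since $M'\notin\cS$, Theorem \ref{thm:torf} gives a point $y\in\Ass^GM'\subseteq\Ass^GM$ outside $\Ass^G\cS$.
If $\Supp^GW$ is a basic open neighborhood of $y$, then $y$ is represented by a noetherian monoform subquotient $H$ of $W$.
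As $y\notin\Ass^G\cS$, we have $H\notin\cS$, so $x\in\Supp^GH\subseteq\Supp^GW$.
Thus $y$ lies in the closure of $\{x\}$.
\end{proof}

\section{Arbitrary group actions}\label{s:action}
We finish by checking that the same proofs apply when the action of $G$ need not come from invertible objects.
Parts (1) and (2) below contain \cite[Corollary 5.3]{Sai} and \cite[Theorem 5.5]{Sai}, respectively.
Those statements also assume that the $G$-closed localizing subcategories are the tensor localizing ones, and the second assumes ($*$).

\begin{thm}
Let $\cA$ be a locally noetherian Grothendieck cosmos which has a finitely presented unit and a small generating set of dualizable objects.
Let a group $G$ act on $\cA$ by autoequivalences, up to isomorphism.
\begin{enumerate}
\item If every $G$-closed torsion class of $\An$ is a tensor ideal, then the conclusions of Theorem \ref{thm:B} hold.
\item If the $G$-closed torsion-free classes of $\An$ are exactly the torsion-free classes that are Hom ideals, then the conclusion of Theorem \ref{thm:C} holds, and so does \textup{($*$)}.
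\end{enumerate}
\end{thm}
\begin{proof}
Let $D$ be dualizable, with dual $D^\vee$, and let $X\in\An$.
The functor $\Hom(D\otimes X,-)\cong\Hom(X,D^\vee\otimes-)$ preserves filtered colimits, so $D\otimes X$ is noetherian.
In particular, dualizable objects are noetherian.
Any $M\in\An$ is a quotient of a dualizable object $D$.
Then $M\otimes X$ is a quotient of $D\otimes X\cong[D^\vee,X]$, and $[M,X]$ embeds in $[D,X]\cong D^\vee\otimes X$.
Hence $\An$ is closed under $\otimes$ and $[-,-]$, and a Serre subcategory of $\An$ is a tensor ideal if and only if it is a Hom ideal.

(1) The proof of Theorem \ref{thm:B} used Setup \ref{setup} only in Proposition \ref{prp:map}, to see that $\cT$ and $\cS$ are tensor ideals and that $\cS$ is a Hom ideal.
This now follows from the hypothesis and the preceding paragraph.

(2) The part of Lemma \ref{lem:ideal} used in Proposition \ref{prp:key} holds by hypothesis, so only Lemma \ref{lem:sub} needs a new proof.
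Let $0\ne Q\in\An$ and $\fp\subseteq\Ann Q$.
The objects having a finite filtration by subquotients of the objects $g(I/\fp)$ form a $G$-closed Serre subcategory.
It is a Hom ideal, hence a tensor ideal, so it contains $Q\cong(I/\fp)\otimes Q$.
Thus $Q$ has a subobject $Q_1\cong g(\fb/\fa)$ for some $g\in G$ and ideals $\fp\subseteq\fa\subsetneq\fb$.
If $\fa=\fp$, take $Q'=Q_1$.

Suppose that $\fa\supsetneq\fp$.
The objects $Z\in\An$ with $[I/\fa,Z]=0$ form a torsion-free class.
It is a Hom ideal because $[I/\fa,[M,Z]]\cong[M,[I/\fa,Z]]$, and so it is $G$-closed.
By Lemma \ref{lem:ann} it does not contain $\fb/\fa$, hence it does not contain $Q_1$.
Therefore $Q':=(0:_{Q_1}\fa)$ is nonzero, and $\Ann Q'\supseteq\fa\supsetneq\fp$.
\end{proof}

\end{document}
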